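# Optimal Adaptive Compressed Sensing of Low-Rank Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much adaptivity helps in compressed sensing of low-rank matrices. For $d\times d$ matrices of rank $r$ and total sensing energy $M$, the adaptive minimax squared error is shown to be of order $r^2d^2\log(2d/r)/M$, compared with $rd^3/M$ for non-adaptive sensing. The gain is polynomial in the dimension, whereas for sparse vectors it is logarithmic. A simple procedure attains the optimal error with $O(rd)$ measurements. For random signals of fixed rank in dimension $n=d^2$, recovery has a sharp threshold at signal-to-noise ratio (SNR) $r\log n$. When the noise is part of the signal, we find the optimal number of measurements, including its leading constant. As a consequence, rank-$r$ approximation within a factor $1+\epsilon$ in spectral norm takes $\Theta(rd\log d/\sqrt\epsilon)$ adaptive linear measurements in high dimension. Block Krylov iteration is therefore optimal, up to a constant factor, among all methods that access a matrix linearly.

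## I. Introduction

A basic question in compressed sensing is whether choosing measurements sequentially can substantially improve on a fixed design. For sparse vectors the improvement is limited. Malloy and Nowak [1] showed that adaptivity lowers the SNR needed to locate $k$ positive entries among $n$ from order $\log n$ to order $\log k$, at no cost in the order of the number of measurements. Arias-Castro, Candès and Davenport [2] showed that the minimax squared error improves by at most a logarithmic factor. The conclusion of [1] asks what happens for signals that are sparse in an overcomplete dictionary.

This paper treats low-rank matrices, which are the signals that are sparse in the dictionary of rank-one matrices. Adaptivity lowers the required SNR from at least order $\sqrt n$ to $r\log n$, and no procedure can do better. The lower bounds allow arbitrary sensing matrices, chosen one at a time.

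### A. Problem Setup and Background

Let $X\in\mathbb R^{d\times d}$ have rank at most $r$, and put $n=d^2$. We use the measurement model of [1]:

$$y_t=\langle A_t,X\rangle+z_t,\quad t=1,\dots,m,\qquad \sum_{t}\|A_t\|_F^2\le M. \tag{1}$$

The $z_t$ are i.i.d. $\mathcal N(0,1)$. In adaptive sensing, $A_t$ may depend on $y_1,\dots,y_{t-1}$. Without adaptivity, the minimax squared error is of order $rd^3/M$, and $O(rd)$ random measurements reach this accuracy with high probability [4].

We also consider the model of stable recovery [5], [6], in which measurements are exact but the signal is only approximately low rank. Table I summarizes the results. The parameter $\lambda$ and the function $\gamma$ are defined in Section II.

**Table I.** Limits of low-rank recovery ($r$ is fixed in the last two rows).

| | non-adaptive | adaptive |
|---|---|---|
| minimax squared error | $\asymp rd^3/M$ | $\asymp r^2d^2\log(2d/r)/M$ |
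| SNR for consistent recovery | $\gtrsim\sqrt n$ | $(1+o(1))\,r\log n$ |
| measurements, noise in the signal | $\gtrsim n/\lambda^2$ | $(1+o(1))\,rd\log n/\gamma(\lambda^2)$ |

### B. Main Results and Contributions

Theorems 1 and 2 give the adaptive minimax error, up to absolute constants, for all $r$, $d$ and $M$. The procedure needs no knowledge of the singular values and uses at most $40rd$ measurements.

Theorems 3 and 4 give the two sharp thresholds in Table I. Theorem 5 settles the number of linear measurements needed for spectral low-rank approximation, jointly in $r$, $d$ and $\epsilon$, once $d$ exceeds a fixed power of $r/\epsilon$.

### C. Prior Work

The closest lower bound is due to Kacham and Woodruff [7]. They showed that matrix recovery with $k$ general linear measurements per round needs $\Omega(\log(d^2/k)/\log\log d)$ rounds. This limits the number of rounds but not the total cost of a fully sequential procedure.

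For procedures restricted to matrix-vector products, Simchowitz, El Alaoui and Recht [12] proved a tight gap-dependent bound for principal component analysis. Bakshi and Narayanan [13] showed that rank-one spectral approximation needs $\Omega(\log d/\sqrt\epsilon)$ products. To our knowledge, no counterpart of these bounds was known for general linear measurements.

Polynomial gains from adaptivity are known for certain structured supports [3]. They are also known, up to logarithmic factors, in low-rank bandit problems [9], [10]. Lower bounds for ridge bandits that track the growth of information appear in [11].

Several of our tools have precedents.

- The first procedure is a sketched form of the noisy power method [8], followed by a randomized range finder [15].
- The second is Golub–Kahan bidiagonalization [16] run in Gauss–Seidel order.
- A determinant is used to measure progress in [12].
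- Lemma 2 uses the method of mixtures, as in [17].
- The comparison of two determinants in Appendix D is modeled on dependence balance for channels with feedback [18], [19].

### D. Notation

We write $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|$ for the Euclidean or spectral norm, and $\sigma_j$ for the $j$th largest singular value. The positive semidefinite order is $\preceq$. An orthonormal basis of the range of $Y$ is $\mathrm{orth}(Y)$. A standard Gaussian matrix has i.i.d. $\mathcal N(0,1)$ entries. Projections are orthogonal, and logarithms are natural unless marked otherwise.

## II. Problem Details

Procedures may be randomized. Let $\mathcal F_t$ be generated by the internal randomness and $y_1,\dots,y_t$. The minimax results concern $\sup\mathbb E\|\widehat X-X\|_F^2$ over all $X$ of rank at most $r$.

The sharp thresholds concern the random signal

$$X=\kappa UV^T, \tag{2}$$

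where $U,V\in\mathbb R^{d\times r}$ are independent and standard Gaussian, and $\kappa$ is known. The non-zero singular values are close to $\kappa d$. As in [1], the SNR is the squared amplitude times the energy per dimension, so $\mathrm{SNR}=\kappa^2M$.

In the second model the procedure observes $y_t=\langle A_t,W\rangle$ exactly, with no energy constraint, where

$$W=\frac{\lambda}{\sqrt d}\,UV^T+G \tag{3}$$

and $G$ is an independent standard Gaussian matrix. It returns $Q\in\mathbb R^{d\times r}$ with orthonormal columns. Performance is measured by the *overlap* $\sigma_r(Q^TV)^2$. An overlap of order $d$ means that every planted direction has constant correlation with the output.

In (3) we may assume that the $A_t$ are orthonormal, by Gram–Schmidt. By rotation invariance, the variables $\langle A_t,G\rangle$ are then i.i.d. $\mathcal N(0,1)$ and independent of $(U,V)$. Thus, as in [6], **for orthonormal measurements, model (3) coincides with (1)–(2) with $\kappa^2=\lambda^2/d$.**

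For $u>1$, let $\gamma(u)$ be the positive solution of

$$\frac{\gamma}{1-e^{-\gamma}}=u.$$

This function is continuous and increasing. It satisfies $\gamma(u)\le2(u-1)$, and $\gamma(u)/u\to1$ as $u\to\infty$.

We use the following standard bound [20] without further comment. For $a\ge r$, the singular values of an $a\times r$ standard Gaussian matrix lie within $\sqrt r+u$ of $\sqrt a$ with probability at least $1-2e^{-u^2/2}$.

## III. Adaptive Sensing of Low-Rank Matrices

### A. The Procedures

For given matrices $\Omega$ and $Q$, each entry of $\Omega^TXQ+\nu N$ is one measurement of the form (1). The total energy is $\|\Omega\|_F^2\|Q\|_F^2/\nu^2$. Here and in Algorithm 1, each occurrence of $N$ is a new standard Gaussian matrix.

The first procedure multiplies alternately by $X$ and $X^T$, and observes each product through a random sketch. All sketching steps receive the same energy budget, while the size of the sketch doubles.

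**Algorithm 1: Sketched Power Search**

*Input:* $r$ and $M$.

If $d<4r$, measure each entry with energy $M/d^2$ and return the rescaled observations. Otherwise put $p=4r$ and $\ell_s=2^sp$, and let $s_0\ge0$ be the smallest even integer with $\ell_{s_0}\ge d$.

1. Let $Q_0$ be an orthonormal basis for the range of a $d\times p$ standard Gaussian matrix.
2. For $s=1,\dots,s_0$, with $X_s=X$ for odd $s$ and $X_s=X^T$ for even $s$:
   - draw a $d\times\ell_s$ standard Gaussian $\Omega$, conditioned on $\|\Omega\|_F^2\le2d\ell_s$;
   - measure $Z=\Omega^TX_sQ_{s-1}+\nu_sN$, where $\nu_s^2=4pd\ell_ss_0/M$;
   - set $Q_s=\mathrm{orth}(\Omega Z)$.
3. With $\nu^2=4pd/M$, measure $Y=XQ_{s_0}+\nu N$ and set $Q'=\mathrm{orth}(Y)$.
4. Measure $Z'=Q'^TX+\nu N$.

*Output:* $\widehat X=Q'Z'$.

The second procedure attains the sharp constants. It updates one block of coordinates at a time, so that new information is used with little delay. We state it for model (3).

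**Algorithm 2: Cyclic Block Lanczos**

*Input:* $r$, $\lambda>1$, a number of blocks $b$, and $c_0\in(0,1)$.

Put $k=\lfloor d/b\rfloor$ and $\mathcal I=\{1,3,\dots,2b-1\}$. Let $c_i=\lambda x^{-i}/\sqrt b$ for $i\in\mathcal I$, with $x>1$ chosen so that $\sum_{i\in\mathcal I}c_i^2=1$. Let $s_0$ be the largest even integer with $x^{2s_0}\le c_0d$.

Choose $b$ disjoint sets of $k$ rows and $b$ disjoint sets of $k$ columns. List them in a $2b$-periodic sequence $I_s$, with rows at odd $s$ and columns at even $s$.

1. For $-2b<s\le0$, let $E_s\in\mathbb R^{d\times r}$ consist of $r$ distinct coordinate vectors in $I_s$.
2. For $s=1,\dots,s_0$:
   - set $F_s=\sum_{i\in\mathcal I}c_iE_{s-i}$;
   - let $P_s$ project onto the vectors supported on $I_s$ and orthogonal to $E_{s-2b},E_{s-4b},\dots$;
   - measure $Y_s=P_sWF_s$ for odd $s$, or $Y_s=P_sW^TF_s$ for even $s$;
   - set $E_s=Y_s(Y_s^TY_s)^{-1/2}$.

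*Output:* $Q=E_{s_0}$.

### B. Theoretical Guarantees

**Theorem 1.** *Let $1\le r\le d$. Algorithm 1 has energy at most $M$ and uses at most $40rd$ measurements, in at most $\log_2(d/r)+2$ rounds. For every $X$ of rank at most $r$,*

$$\mathbb E\|\widehat X-X\|_F^2\le 512\,\frac{r^2d^2\log_2(2d/r)}{M}.$$

*Proof.* See Appendix A.

**Theorem 2.** *There is an absolute constant $c>0$ such that every adaptive procedure with energy $M$, using any number of measurements, has*

$$\sup_{\operatorname{rank}X\le r}\mathbb E\|\widehat X-X\|_F^2\ge c\,\frac{r^2d^2\log(2d/r)}{M}.$$

*For every non-adaptive procedure the supremum is at least $rd^3/M$.*

*Proof.* See Appendix B.

**Theorem 3.** *Fix $r$ and $\epsilon\in(0,1)$. Consider (1)–(2) as $d\to\infty$.*

1. *If $\mathrm{SNR}\ge(1+\epsilon)r\log n$, there is an adaptive procedure with $\|\widehat X-X\|_F/\|X\|_F\to0$ in probability.*
2. *If $\mathrm{SNR}\le(1-\epsilon)r\log n$, every adaptive procedure has $\|\widehat X-X\|_F^2\ge\|X\|_F^2/(5r)$ with probability tending to one.*

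*Proof.* See Appendix C.

### C. Discussion

By Theorems 1 and 2, adaptivity reduces the minimax error by a factor of order $(d/r)/\log(2d/r)$. For fixed rank this is $\sqrt n/\log n$.

The mechanism differs from the sparse case. Partial knowledge of $U$ makes measurements of $V$ more efficient, and conversely, so information grows exponentially with the energy spent. The lower bounds show that it can grow no faster, and that the $r$ directions must be paid for separately.

## IV. Approximately Low-Rank Signals

### A. Theoretical Guarantees

**Theorem 4.** *Fix $r$, $\lambda>1$ and $\epsilon,\delta\in(0,1)$. Consider (3), and put*

$$m^*=\frac{rd\log n}{\gamma(\lambda^2)}.$$

1. *There are $b$, $c_0$ and $c>0$ such that, for all large $d$, Algorithm 2 uses at most $(1+\epsilon)m^*$ measurements and has overlap at least $cd$ with probability at least $1-\delta$.*
2. *Every adaptive procedure with at most $(1-\epsilon)m^*$ measurements has overlap at most $d^{1-\epsilon/2}$ with probability tending to one.*

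*Proof.* See Appendix D.

**Theorem 5.** *There are absolute constants $c,C>0$ with the following property. Let $0<\epsilon\le1/100$ and $d\ge(r/\epsilon)^C$. Suppose a procedure makes $m$ exact adaptive linear measurements of a matrix $W\in\mathbb R^{d\times d}$. Suppose that for every $W$, with probability at least $2/3$, it returns $Z$ of rank at most $r$ with*

$$\|W-Z\|\le(1+\epsilon)\sigma_{r+1}(W).$$

*Then $m\ge c\,rd\log d/\sqrt\epsilon$.*

*Proof.* See Appendix E.

### B. Discussion

Randomized block Krylov iteration meets the guarantee in Theorem 5 with $O(r\log d/\sqrt\epsilon)$ products by $W$ and $W^T$ [14]. Each product is $d$ linear measurements, so Theorem 5 is tight. It also implies a lower bound of $\Omega(r\log d/\sqrt\epsilon)$ products, which extends the spectral bound of [13] from rank one to rank $r$.

With $b=1$, Algorithm 2 uses whole products, and $\gamma(\lambda^2)$ is replaced by the smaller rate $2\log\lambda^2$. The two rates agree to first order as $\lambda\to1$. At $\lambda=2$ they are $3.92$ and $2.77$.

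## V. Conclusion

For low-rank matrices, adaptivity gives a polynomial improvement in minimax error, and the full improvement is available with $O(rd)$ measurements. We determined its size up to constants for every rank, and found exact thresholds for Gaussian signals of fixed rank.

We have not determined the leading constant of the minimax error. The value of adaptivity for a general overcomplete dictionary also remains open.

## Appendix A

**Lemma 1.** *Let $1\le q\le r$, $\ell\ge p=4r$ and $\nu>0$, and let $K\in\mathbb R^{q\times p}$ have rank $q$. Let $\Gamma\in\mathbb R^{\ell\times q}$ and $N\in\mathbb R^{\ell\times p}$ be independent and standard Gaussian. If $P$ projects onto the range of $Z=\Gamma K+\nu N$, then*

$$\mathbb E(\Gamma^TP\Gamma)^{-1}\preceq\frac4\ell\left(I+\nu^2(KK^T)^{-1}\right).$$

*Proof.* By rotation invariance, assume $K=[\mathrm{diag}(k_i),0]$. After rescaling, the columns $\zeta_1,\dots,\zeta_p$ of $Z$ are independent standard Gaussian vectors. The columns of $\Gamma$ are

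$$g_i=\rho_i\zeta_i+\sqrt{1-\rho_i^2}\,\xi_i,\qquad \rho_i^{-2}=1+\nu^2/k_i^2,$$

where the $\xi_i$ are further independent standard Gaussian vectors. Changing the sign of a pair $(\zeta_i,\xi_i)$ shows that the off-diagonal entries have mean zero, provided the diagonal entries are integrable. It therefore suffices to bound the $(1,1)$ entry.

This entry equals $\|P_Hg_1\|^{-2}$, where $H=\mathrm{range}(Z)\cap\{g_2,\dots,g_q\}^\perp$. The space $H$ is independent of $\xi_1$ and has dimension at least $4$, so $\|\cdot\|^{-2}$ is superharmonic on it. The mean over $\xi_1$ is thus at most $\rho_1^{-2}\|P_H\zeta_1\|^{-2}$.

Let $\Gamma'=[g_2,\dots,g_q]$. Block inversion of the Gram matrix of $[\zeta_1,P\Gamma']$ gives

$$\|P_H\zeta_1\|^{-2}=\frac{1+w^TS^{-1}w}{\|\zeta_1\|^2},\qquad w=\frac{\Gamma'^T\zeta_1}{\|\zeta_1\|},\quad S=\Gamma'^T(P-P_{\zeta_1})\Gamma'.$$

Condition on $\zeta_1$. The matrix $S$ depends only on components orthogonal to $\zeta_1$, so it is independent of the standard Gaussian vector $w$. Keeping only the directions contributed by $\zeta_{q+1},\dots,\zeta_p$ shows that $S$ dominates a Wishart matrix of size $q-1$ with $p-q$ degrees of freedom. Hence $\mathbb E[\operatorname{tr}S^{-1}\mid\zeta_1]\le(q-1)/(p-2q)\le1$. Finally, $\mathbb E\|\zeta_1\|^{-2}=1/(\ell-2)\le2/\ell$. ∎

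*Proof of Theorem 1.* If $d<4r$, there are $d^2\le4rd$ measurements and the error is $d^4/M\le16r^2d^2/M$. Assume $d\ge p$.

Each sketching step has energy at most $2d\ell_sp/\nu_s^2=M/(2s_0)$. Steps 3 and 4 have energy $M/4$ each. Since $\ell_{s_0}<4d$, we have $s_0\le\log_2(d/r)$, and the number of measurements is at most $8pd+2pd=40rd$.

Let $X=L\Lambda R^T$ be the thin singular value decomposition, with $\Lambda=\mathrm{diag}(\mu_1,\dots,\mu_q)$. Put $C_s=R^TQ_sQ_s^TR$ for even $s$, and use $L$ in place of $R$ for odd $s$.

Consider an odd step, at first without the conditioning on $\Omega$. Even steps are symmetric. Lemma 1 applies with $\Gamma=\Omega^TL$ and $K=\Lambda R^TQ_{s-1}$. For any vector $e$,

$$e^TC_s^{-1}e=\min\{\|v\|^2:\ v\in\mathrm{range}(Q_s),\ L^Tv=e\}.$$

The vector $v=\Omega P\Gamma(\Gamma^TP\Gamma)^{-1}e$ is feasible. Since $(I-LL^T)\Omega$ is independent of $(\Gamma,Z)$,

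$$\mathbb E[\|v\|^2\mid\Gamma,Z]\le\|e\|^2+d\,e^T(\Gamma^TP\Gamma)^{-1}e.$$

The conditioning event for $\Omega$ has probability at least $1/2$, and $C_s^{-1}-I\succeq0$. Restoring the conditioning therefore costs a factor of two:

$$\mathbb E[C_s^{-1}\mid Q_{s-1}]\preceq I+\frac{8d}{\ell_s}I+\tau^2\Lambda^{-1}C_{s-1}^{-1}\Lambda^{-1},\qquad\tau^2=\frac{32pd^2s_0}{M}.$$

The same argument, with an inverse Wishart mean in place of Lemma 1, gives $\mathbb EC_0^{-1}\preceq(1+d/(p-q-1))I\preceq(3d/p)I$.

Let $\mathcal L=\{i:\mu_i^2\ge4\tau^2\}$. For $i\in\mathcal L$, the numbers $a_s=\mathbb E(C_s^{-1})_{ii}$ satisfy $a_s\le12d/\ell_s+a_{s-1}/4$. By induction $a_s\le24d/\ell_s$, so $a_{s_0}\le24$.

Now condition on $Q=Q_{s_0}$ and write $C=C_{s_0}$. Let $\Pi$ be the coordinate projection onto $\mathcal L$, and put $T=(R^TQ)^+\Pi R^T$. Then $X-YT=L\Lambda(I-\Pi)R^T-\nu NT$. Also, $\|(I-Q'Q'^T)X\|_F\le\|X-YT\|_F$. Adding the noise of Step 4 gives

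$$\mathbb E[\|\widehat X-X\|_F^2\mid Q]\le\sum_{i\notin\mathcal L}\mu_i^2+\nu^2d\Big(p+\sum_{i\in\mathcal L}(C^{-1})_{ii}\Big). \tag{4}$$

This derivation is valid for any index set $\mathcal L$. For our choice, the mean of (4) is at most $4r\tau^2+28rd\nu^2=(512s_0+448)r^2d^2/M$. ∎

## Appendix B

We first collect facts about (1)–(2) that are used in all the lower bounds. Put

$$B_t^U=\kappa A_tV,\qquad B_t^V=\kappa A_t^TU,\qquad K_t^V=\sum_{s\le t}(B_s^V)^TB_s^V.$$

Every definition and statement for $V$ has a counterpart for $U$.

Since $y_t=\langle B_t^V,V\rangle+z_t$, the law of $V$ given $(U,\mathcal F_t)$ is Gaussian. Its covariance operator is $\Sigma_t=(I+\sum_{s\le t}B_s^V\otimes B_s^V)^{-1}$. Write

$$\bar V_t=\mathbb E[V\mid U,\mathcal F_t],\qquad\tilde V_t=V-\bar V_t,\qquad D_t^V=dI-\mathbb E[\tilde V_t^T\tilde V_t\mid U,\mathcal F_t].$$

For any orthonormal basis $(p_j)$ of $\mathbb R^d$, we have $e^TD_t^Ve=\sum_j\langle p_je^T,(I-\Sigma_t)p_je^T\rangle$. The operator $I-\Sigma_t$ is dominated by both $I$ and $\sum_{s\le t}B_s^V\otimes B_s^V$. Hence, for every projection $P$ on $\mathbb R^d$,

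$$0\preceq D_t^V\preceq\operatorname{rank}(P)\,I+\sum_{s\le t}(B_s^V)^T(I-P)B_s^V. \tag{5}$$

This holds pathwise, so $P$ may depend on the entire experiment. In particular, $D_t^V\preceq K_t^V$ and $D_t^V\preceq dI$.

Since $\Sigma_t\preceq I$, any matrices $A,H$ determined by $(U,\mathcal F_t)$ satisfy

$$\mathbb E[\|A\tilde V_tH\|_F^2\mid U,\mathcal F_t]\le\|A\|_F^2\|H\|_F^2. \tag{6}$$

By (6) and Markov's inequality, an output $Q$ satisfies, with probability at least $1-\alpha$,

$$V^TQQ^TV\preceq2\bar V_m^T\bar V_m+(2r^2/\alpha)I. \tag{7}$$

For a non-adaptive design, $\mathbb EK_m^V\preceq\kappa^2MI$, and hence $\mathbb E\|Q^TV\|_F^2\le r\kappa^2M+r^2$. This gives the last two non-adaptive entries of Table I.

**Lemma 2.** *Let $\alpha\in(0,1)$ and $\rho_0=C_0\alpha^{-2}r\log(2d/r)$, where $C_0$ is a large absolute constant. With probability at least $1-\alpha$, for all $t$,*

$$\bar U_t^T\bar U_t\preceq(1+\alpha)D_t^U+\rho_0I,\qquad\bar V_t^T\bar V_t\preceq(1+\alpha)D_t^V+\rho_0I.$$

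*Proof.* Fix a unit vector $e\in\mathbb R^r$. In the filtration $(U,\mathcal F_t)$, the vector $v_t=\bar V_te$ is a martingale with conditionally Gaussian increments. Its predictable covariance $\Omega_t$ is a compression of $I-\Sigma_t$. Thus $\Omega_t\preceq I$ and $\operatorname{tr}\Omega_t=e^TD_t^Ve$.

Average the mean-one martingales $\exp(\xi^Tv_t-\xi^T\Omega_t\xi/2)$ over $\xi\sim\mathcal N(0,\alpha I)$. The result is

$$\frac{\exp\left(\frac12v_t^T(\alpha^{-1}I+\Omega_t)^{-1}v_t\right)}{\det(I+\alpha\Omega_t)^{1/2}}\ge\exp\left(\frac{\alpha\|v_t\|^2}{2(1+\alpha)}-\frac\alpha2\operatorname{tr}\Omega_t\right).$$

Put $H_t=\bar V_t^T\bar V_t-(1+\alpha)D_t^V$. By Ville's inequality, $e^TH_te\le4u/\alpha$ for all $t$, with probability at least $1-e^{-u}$.

Apply this on an $\eta$-net of the unit sphere with at most $(3/\eta)^r$ points, where $\eta^2=r/(2d)$. Take $u=\log(2/\alpha)+r\log(3/\eta)$, so that the total failure probability is at most $\alpha/2$.

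Suppose the top eigenvalue $h$ of $H_t$ is positive. Since $H_t\succeq-2dI$, a net point within $\eta$ of the top eigenvector gives $(1-\eta^2)h-2d\eta^2\le4u/\alpha$. Hence $h\le8u/\alpha+2r\le\rho_0$. The same argument applies to $U$. ∎

*Proof of Theorem 2.* Use the prior (2), with $\kappa$ chosen below. Take $\alpha=1/24$ and $\rho=\rho_0\ge r$.

The matrix $H=(\rho I+\bar U_{t-1}^T\bar U_{t-1})^{-1/2}$ is determined by $(V,\mathcal F_{t-1})$. It satisfies $\|\bar U_{t-1}H\|\le1$ and $\|H\|_F\le1$. By (6),

$$\mathbb E\|B_t^VH\|_F^2\le2\kappa^2\,\mathbb E\|A_t\|_F^2.$$

Let $S_t=\rho I+K_t^U+K_t^V$. On the event $\mathcal G$ of Lemma 2, $S_{t-1}^{-1}\preceq2H^2$. By concavity, the increment of $\log\det S_t$ is at most $\operatorname{tr}(S_{t-1}^{-1}(S_t-S_{t-1}))$. Summing the contributions of both factors gives

$$\mathbb E\left[\mathbf 1_{\mathcal G}\log\det(S_m/\rho)\right]\le8\kappa^2M.$$

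Let $D=D_m^V$. By (5) and concavity of the logarithm,

$$\log\det(S_m/\rho)\ge\log\det(I+D/\rho)\ge\frac{\operatorname{tr}D}{d}\log(1+d/\rho).$$

Choose $\kappa^2=r\log(1+d/\rho)/(192M)$. Then $\mathbb E\operatorname{tr}D\le rd/12$, and so $\mathbb E\|D\|_F^2\le rd^2/12$. Also, $\mathbb E\|U^TU\|_F^2=rd(d+r+1)\le3rd^2$.

Revealing $U$ can only lower the Bayes risk. By Cauchy–Schwarz, the risk is therefore at least

$$\kappa^2\,\mathbb E\operatorname{tr}\big(U^TU(dI-D)\big)\ge\frac{\kappa^2rd^2}{2}=\frac{r^2d^2\log(1+d/\rho)}{384M}.$$

Since $\rho$ is a constant times $r\log(2d/r)$, we have $\log(1+d/\rho)\ge c\log(2d/r)$. This proves the first claim.

For a non-adaptive design, some $r$ columns receive expected energy at most $rM/d$. Put an $\mathcal N(0,uI)$ prior on their $rd$ entries and set the other entries to zero. By Jensen's inequality, the Bayes risk is at least $(rd)^2/(rd/u+rM/d)$. Let $u\to\infty$. ∎

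## Appendix C

**Lemma 3.** *Fix $r,\lambda,b,\delta$, and put $\gamma_b=4b\log x$. Algorithm 2 makes at most $rd\log n/\gamma_b$ measurements, and they are orthonormal. If $c_0$ is small enough, there is $c>0$ such that, for large $d$, the overlap is at least $cd$ with probability at least $1-\delta$. Moreover, $\gamma_b\to\gamma(\lambda^2)$ as $b\to\infty$.*

*Proof.* There are at most $\log d/(2\log x)$ steps of at most $rd/b$ measurements each, which gives the count. The equation for $x$ reads

$$\frac1b\sum_{i\in\mathcal I}e^{-\gamma_bi/(2b)}=\lambda^{-2}.$$

The left side is a midpoint sum for $\int_0^1e^{-\gamma_bu}\,du$, which gives the limit.

The $E_s$ with indices of equal parity are mutually orthogonal, so $F_s$ has orthonormal columns. An odd step uses sensing matrices $vf^T$, where $v$ runs over an orthonormal basis of $\mathrm{range}(P_s)$ and $f$ over the columns of $F_s$. These are orthogonal to the sensing matrices of each earlier step $j$:

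- if $j$ is even, then $P_sF_j=0$;
- if $j$ is odd and $I_j\ne I_s$, then $P_sP_j=0$;
- if $j\equiv s\pmod{2b}$, then $F_j^TF_s=0$.

Even steps are symmetric.

Let $\Theta_s=U$ for odd $s$ and $\Theta_s=V$ for even $s$. Put $O_s=\Theta_s^TE_s$, $R_s=\sum_ic_iO_{s-i}$ and $\kappa=\lambda/\sqrt d$. Then

$$Y_s=\kappa P_s\Theta_sR_s+N_s,$$

where, given $U$, $V$ and the past, $N_s$ is standard Gaussian on $\mathrm{range}(P_s)$. With $T_s=\Theta_s^TP_s\Theta_s$, the polar decomposition of $P_s\Theta_s$ gives

$$O_s=(\kappa T_sR_s+T_s^{1/2}\xi_s)(Y_s^TY_s)^{-1/2}. \tag{8}$$

The $\xi_s$ and the initial matrices $O_j$, $j\le0$, are independent $r\times r$ standard Gaussian matrices.

We compare $x^{-s}O_s$ with the solution of

$$Z_s=\sum_ic_i^2Z_{s-i}+x^{-s}\xi_s,\qquad Z_j=x^{-j}O_j\quad(j\le0).$$

Each $Z_s$ is a convex combination of the $2b$ initial values plus independent Gaussian noise. Its entries are thus i.i.d. Gaussian with variance at least $1/(2b)$. Consequently there is $a\ge1$, independent of $d$ and $c_0$, such that with probability at least $1-\delta/2$,

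$$\max_{j\le0}\|Z_j\|+\sum_{s\ge1}x^{-s}\|\xi_s\|\le a,\qquad\sigma_r(Z_{s_0})\ge1/a.$$

On this event $\|Z_s\|\le a$ for all $s$. With probability $1-o(1)$, every $N_s^TN_s$, and the Gram matrix of every $\Theta_s$ restricted to $I_s$, is within $d^{2/3}$ of $kI$.

Suppose inductively that $\|O_j\|\le2ax^j$ for $j<s$. The matrix $T_s$ is the restricted Gram matrix minus $\sum O_jO_j^T$, summed over $j=s-2b,s-4b,\dots$. Hence $T_s$, and after expansion also $Y_s^TY_s$, equals $k(I+O(\epsilon_s))$, where

$$\epsilon_s=d^{-1/3}+x^{2s}/d.$$

The implied constants do not depend on $c_0$ or $d$. By (8), $x^{-s}O_s$ obeys the recursion for $Z_s$ up to an error $O(\epsilon_s)$. The weights $c_i^2$ sum to one, so the errors at most add:

$$\|x^{-s}O_s-Z_s\|\le O\Big(\sum_{j=1}^s\epsilon_j\Big)\le o(1)+O(c_0)\le\frac1{2a}$$

for small $c_0$. This closes the induction. Thus $\sigma_r(O_{s_0})\ge x^{s_0}/(2a)$, and $x^{2s_0}\ge c_0d/x^4$. ∎

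**Lemma 4.** *Let $\hat K_j^U,\hat K_j^V$, $0\le j\le L$, be nondecreasing sequences of symmetric matrices that start at $\rho I\succ0$. Write $\Delta$ for the increment from $j-1$ to $j$, and put*

$$S_j=\tfrac12(\hat K_j^U+\hat K_j^V),\qquad\beta_j=\operatorname{tr}\big((\hat K_j^V)^{-1}\Delta\hat K_j^U\big)+\operatorname{tr}\big((\hat K_j^U)^{-1}\Delta\hat K_j^V\big).$$

*If $\Delta S_j\preceq\eta S_j$ for all $j$, with $\eta<1$, then $\sum_j\beta_j\ge2(1-\eta)\log\det(S_L/\rho)$.*

*Proof.* Let $T_j=(\hat K_j^U-\hat K_j^V)/2$ and $\langle A,B\rangle_j=\operatorname{tr}(S_j^{-1}AS_j^{-1}B)$. The inequality $K^{-1}\succeq2S^{-1}-S^{-1}KS^{-1}$ gives

$$\beta_j\ge2\operatorname{tr}(S_j^{-1}\Delta S_j)+2\langle T_j,\Delta T_j\rangle_j.$$

The associated norms decrease with $j$. The last term is therefore at least $\|T_j\|_j^2-\|T_{j-1}\|_{j-1}^2$, and these differences have a non-negative sum because $T_0=0$. Finally,

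$$\Delta\log\det S_j=-\log\det(I-S_j^{-1}\Delta S_j)\le\frac{\operatorname{tr}(S_j^{-1}\Delta S_j)}{1-\eta}.\qquad∎$$

*Proof of Theorem 3, part 1.* Choose $\lambda$ and then $b$ so that $\lambda^2/\gamma_b\le1+\epsilon/2$. Run Algorithm 2 in model (1), with its sensing matrices multiplied by $\lambda/(\kappa\sqrt d)$. By Section II, the observations have the law analyzed in Lemma 3. The energy used is at most $(1+\epsilon/2)r\log n/\kappa^2$.

Spend the remaining energy on Steps 3 and 4 of Algorithm 1, using the resulting $Q$ and $p=r$. Then $\nu^2=O(\kappa^2d/\log n)$. If the overlap is at least $cd$ and $\|V\|^2\le2d$, then $\operatorname{tr}C^{-1}=O(1)$.

Take $\mathcal L=\{1,\dots,r\}$ in (4). The conditional mean squared error is $O(\kappa^2d^2/\log n)$, while $\|X\|_F^2=(1+o(1))\kappa^2rd^2$. Letting $\delta\to0$ sufficiently slowly proves the claim.

*Proof of part 2.* Fix a small $\alpha$ and let $L=\lceil\kappa^2M/\alpha\rceil$. A measurement with matrix $A$ can be simulated by two with matrices $\sqrt\theta A$ and $\sqrt{1-\theta}A$. After splitting and padding, we may assume that there are deterministic times $0=t_0<\dots<t_L=m$ with energy $M/L$ spent between consecutive times.

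Let $P^U$ project onto the span of the columns of all the $\bar U_{t_j}$, and define $P^V$ likewise. Both have rank at most $rL$. Put

$$\rho=\rho_0+rL+\frac{4r\kappa^2M}{\alpha^3}+\frac{r^2}{\alpha},\qquad\hat K_j^U=\rho I+\sum_{s\le t_j}(B_s^U)^T(I-P^U)B_s^U,$$

and define $\hat K_j^V$ in the same way. By (5) and Lemma 2, $\bar V_{t_j}^T\bar V_{t_j}\preceq(1+\alpha)\hat K_j^V$. For $t_{j-1}<s\le t_j$, write $V=\bar V_{t_j}+\tilde V_{t_j}$ to obtain

$$\|(I-P^U)A_sV(\hat K_j^V)^{-1/2}\|_F^2\le(1+\alpha)^2\|(I-P^U)A_sP^V\|_F^2+\frac2{\alpha\rho}\|A_s\tilde V_{t_j}\|_F^2.$$

The corresponding bound for the other factor involves $P^UA_s(I-P^V)$. These two pieces of $A_s$ are orthogonal. Therefore

$$\beta_j\le(1+\alpha)^2\kappa^2M/L+e_j,$$

where $e_j\ge0$ and, by (6), $\mathbb E\sum_je_j\le4r\kappa^2M/(\alpha\rho)\le\alpha^2$.

With probability at least $1-\alpha$ we have $\sum_je_j\le\alpha$. Since $\hat K_j^U,\hat K_j^V\preceq2S_j$, it follows that $\operatorname{tr}(S_j^{-1}\Delta S_j)\le\beta_j\le5\alpha$. Lemma 4 applies with $\eta=5\alpha$.

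By (7), any output satisfies $V^TQQ^TV\preceq10S_L$. Thus, with probability at least $1-3\alpha$,

$$\sigma_r(Q^TV)^2\le10\rho\exp\left(\frac{(1+\alpha)^2\kappa^2M+\alpha}{2r(1-5\alpha)}\right).$$

Since $\rho=O(\log d)$, this is $o(d)$ for every sufficiently small $\alpha$.

Take $Q$ to consist of the top $r$ right singular vectors of $\widehat X$. Then $\|XQ\|_F^2\le(r-1+o(1))\kappa^2d^2$. Because $\widehat XQQ^T$ is a best rank-$r$ approximation of $\widehat X$,

$$4\|\widehat X-X\|_F^2\ge\|X(I-QQ^T)\|_F^2\ge(1-o(1))\kappa^2d^2.\qquad∎$$

## Appendix D

Part 1 of Theorem 4 follows from Lemma 3. Part 2 follows from the next lemma by taking $\alpha$ small and fixed, since then $\rho=d^{o(1)}$.

**Lemma 5.** *There are absolute constants $\alpha_0,C_1>0$ with the following property. Let $\lambda\ge1$ and $0<\alpha\le\alpha_0$. Put*

$$\omega=\max\{r,\lambda,1/\alpha,m/d,\log d\},\qquad\rho=\omega^{20},$$

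*and assume $\rho\le d$. In model (3), every procedure with $m$ measurements satisfies, with probability at least $1-3\alpha$,*

$$\sigma_r(Q^TV)^2\le18\rho\exp\left(\frac{m\,\gamma((1+C_1\alpha)\lambda^2)}{2(1-\alpha)rd}\right).$$

*Proof.* Take the $A_t$ orthonormal and $\kappa^2=\lambda^2/d$, so that Appendix B applies. Let $h=\lfloor\alpha d/\lambda^4\rfloor$, which is at least $d/(2\omega^5)$. Call $m$ and the positive multiples of $h$ below it *checkpoints*. There are at most $3\omega^6$ of them.

**Step 1: a bound from Bessel's inequality.** Work on the space of pairs $\xi=(\xi_U,\xi_V)$ of $d\times r$ matrices. With $b_s=(B_s^U,B_s^V)$, define the quadratic forms

$$J_t(\xi)=\sum_{s\le t}\langle b_s,\xi\rangle^2=\kappa^2\sum_{s\le t}\langle A_s,\ \xi_UV^T+U\xi_V^T\rangle^2,$$

$$\mathcal E(\xi)=\frac{2\kappa^2}\alpha\sum_{\text{checkpoints }t}\ \sum_{s\le t}\langle A_s,\ \xi_U\tilde V_t^T+\tilde U_t\xi_V^T\rangle^2.$$

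By (6), $\mathbb E\operatorname{tr}\mathcal E\le12\omega^6\kappa^2rm/\alpha$. So with probability at least $1-\alpha$,

$$\operatorname{tr}\mathcal E\le12\omega^{12}\le\alpha\rho.$$

Assume this event, the event of Lemma 2, and (7). Note that $\rho_0\le\alpha\rho$. The rest of the proof is deterministic.

Put $R_t^U=\rho I+K_t^U$ and $R_t^V=\rho I+K_t^V$. For a pair $R=(R^U,R^V)$, write

$$N[R](\xi)=\operatorname{tr}(\xi_UR^V\xi_U^T)+\operatorname{tr}(\xi_VR^U\xi_V^T).$$

At a checkpoint $t$, Bessel's inequality gives

$$J_t(\xi)\le(1+\alpha)\kappa^2\|\xi_U\bar V_t^T+\bar U_t\xi_V^T\|_F^2+\mathcal E(\xi).$$

If $\xi_V=0$ or $\xi_U^T\bar U_t=0$, the two terms in the norm are orthogonal. For such $\xi$, Lemma 2 yields

$$J_t(\xi)+\kappa^2\rho\|\xi\|_F^2\le(1+\alpha)^2\kappa^2N[R_t](\xi)+\mathcal E(\xi). \tag{9}$$

**Step 2: small subspaces carry little information.** Let $P$ be any projection on $\mathbb R^d$, and let $e$ be a unit vector. Sum (9) over $\xi=(ve^T,0)$, with $v$ in an orthonormal basis of $\mathrm{range}(P)$. This gives

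$$\sum_{s\le t}(B_s^U)^TPB_s^U\preceq4\kappa^2\operatorname{rank}(P)R_t^V+\alpha\rho I.$$

Taking $P=I$ shows that $R_t^U\preceq6\lambda^2R_t^V$. Symmetrically, $R_t^V\preceq6\lambda^2R_t^U$. Hence

$$\sum_{s\le t}(B_s^U)^TPB_s^U\preceq25\alpha R_t^U\qquad\text{if }\operatorname{rank}P\le h. \tag{10}$$

Let $t'$ be the checkpoint preceding $t$, or $0$. For each $e$, the vectors $B_s^Ue$ with $t'<s\le t$ span at most $h$ dimensions. Applying (10) to their span gives

$$R_{t'}^U\succeq(1-25\alpha)R_t^U. \tag{11}$$

The same bounds hold for $V$.

**Step 3: removing exceptional directions.** The form $\mathcal E$ has at most $12\omega^{13}d/\rho$ eigenvalues above $\alpha\kappa^2\rho$. Choose projections $P^U,P^V$ of rank $h$ whose ranges contain the columns of the respective components of the corresponding eigenvectors. Require also that the range of $P^U$ contain the columns of $\bar U_t$ at every checkpoint. This is possible because $12\omega^{14}d/\rho+3\omega^7\le h$.

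Let $\mathcal H=\{\xi:P^U\xi_U=0,\ P^V\xi_V=0\}$. Identify it with the space of pairs of $d'\times r$ matrices, where $d'=d-h\ge(1-\alpha)d$. On $\mathcal H$, inequality (9) holds at every checkpoint, and $\mathcal E(\xi)\le\alpha\kappa^2\rho\|\xi\|_F^2$.

For every time $s$, put

$$\hat K_s^U=\rho I+\sum_{j\le s}(B_j^U)^T(I-P^U)B_j^U,$$

and define $\hat K_s^V$ likewise. If $t$ is the first checkpoint with $t\ge s$, then (10) and (11) give $\hat K_s^U\succeq(1-50\alpha)R_t^U$, and similarly for $V$.

Let $\hat J_s$ be the operator on $\mathcal H$ with quadratic form $J_s(\xi)+(\rho/d')\|\xi\|_F^2$. We have $J_s\le J_t$ and $1/d'\le(1+2\alpha)\kappa^2$. So (9) implies

$$\hat J_s\preceq\frac{\Lambda}{d'}\,N[\hat K_s]\quad\text{for all }s\le m,\qquad\Lambda=(1+O(\alpha))\lambda^2. \tag{12}$$

**Step 4: comparing two determinants.** Define $S_s$ and $\beta_s$ as in Lemma 4, and put $\Phi=2d'\log\det(S_m/\rho)$. Testing (12) on $(ve^T,0)$ and $(0,ve^T)$ gives $\Delta S_s\preceq(\Lambda/d')S_s\preceq\alpha S_s$. By Lemma 4,

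$$d'\sum_s\beta_s\ge(1-\alpha)\Phi. \tag{13}$$

The matrix $\hat J_m$ has $2d'$ diagonal blocks of size $r\times r$, one for each row of $\xi_U$ and $\xi_V$. Their average is $S_m/d'$. Fischer's inequality and concavity of $\log\det$ give

$$\log\det\hat J_m-\log\det\hat J_0\le\Phi. \tag{14}$$

On the other hand, $\hat J_s-\hat J_{s-1}=\hat b_s\otimes\hat b_s$, where $\hat b_s$ is the projection of $b_s$ onto $\mathcal H$. By (12),

$$\frac{\det\hat J_{s-1}}{\det\hat J_s}=1-\langle\hat b_s,\hat J_s^{-1}\hat b_s\rangle\le1-\frac{d'\beta_s}{\Lambda}.$$

Multiply over $s$, and use (13), (14) and the arithmetic–geometric mean inequality:

$$e^{-\Phi/m}\le1-\frac{(1-\alpha)\Phi}{m\Lambda}.$$

By the definition of $\gamma$, this means $\Phi/m\le\gamma(\Lambda/(1-\alpha))$.

Finally, $\bar V_m^T\bar V_m\preceq2R_m^V\preceq8S_m$, so (7) gives $V^TQQ^TV\preceq18S_m$. Hence $r\log\big(\sigma_r(Q^TV)^2/(18\rho)\big)\le\Phi/(2d')$, which proves the lemma. ∎

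## Appendix E

*Proof of Theorem 5.* Put $\ell=\lfloor1/(10\sqrt\epsilon)\rfloor$ and $u=\ell^{-2}$. Apply the procedure to the random matrix (3) with $\lambda=1+2/\ell$. When $C$ is large, the Gaussian estimates below hold simultaneously with probability at least $0.99$.

**Step 1: the spectrum of $W$.** We have $\|W\|\le6\sqrt d$, $\lambda\|U\|\le4\sqrt d$, and

$$\sigma_{r+1}(W)\le\|G\|\le g:=(2+0.1u)\sqrt d.$$

We claim that $\sigma_r(W)\ge(2+0.9u)\sqrt d$.

On $\mathbb R^d\oplus\mathbb R^d$, let $\mathsf G=d^{-1/2}\begin{pmatrix}0&G\\G^T&0\end{pmatrix}$, and define $\mathsf W$ from $W$ in the same way. Let $E_1$ and $E_0$ be the polar factors of $U$ and $V$, placed in the first and second summand respectively.

For $j=1,\dots,\ell$, let $E_{j+1}$ be the polar factor of the part of $\mathsf GE_j$ orthogonal to all blocks built so far. Then, for $j=0,-1,\dots,1-\ell$, build $E_{j-1}$ from $\mathsf GE_j$ in the same way.

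Each product lies in the opposite summand. By rotation invariance, it is a new Gaussian matrix on the orthogonal complement of the blocks already multiplied. It also lies in the span of the existing blocks and the new one.

It follows that, for $1-\ell\le i,j\le\ell$,

$$\|E_i^T\mathsf WE_j-T_{ij}I\|=O(d^{-1/4}),$$

where $T$ is the adjacency matrix of a path with weight $\lambda$ on the edge $\{0,1\}$ and weight $1$ on the other edges.

Take $w_j=w_{1-j}=1-(j-1)/\ell$ for $1\le j\le\ell$. Then

$$w^TTw=2\|w\|^2-\frac2\ell+2(\lambda-1)\ge(2+u)\|w\|^2,$$

since $\|w\|^2\le2\ell$. The vectors $\sum_jw_jE_ja$, $a\in\mathbb R^r$, form an $r$-dimensional space on which the Rayleigh quotient of $\mathsf W$ is at least $2+u-O(\ell d^{-1/4})$. This proves the claim.

**Step 2: from approximation to overlap.** Suppose the procedure succeeds. Then $\|W-Z\|\le(2+0.2u)\sqrt d$ and $\|Z\|\le9\sqrt d$. Let $Q_0$ have $r$ orthonormal columns whose span contains the row space of $Z$. Let $\mathcal V$ be the top $r$-dimensional right singular space of $W$.

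For a unit vector $v\in\mathcal V$,

$$0.7u\sqrt d\le\|Zv\|\le9\sqrt d\,\|Q_0^Tv\|.$$

So all principal angles between $\mathrm{range}(Q_0)$ and $\mathcal V$ have cosine at least $u/13$.

Define a polynomial $f$ of degree $k$ by letting $f(\sigma^2)$ be the Chebyshev polynomial of degree $2k$ evaluated at $\sigma/g$. It is bounded by $1$ in absolute value for $0\le\sigma\le g$. It is at least $\frac12e^{k/\ell}$ for $\sigma\ge\sigma_r(W)$, because then $\sigma/g\ge1+u/3$.

Put $Q=\mathrm{orth}(f(W^TW)Q_0)$, which costs $2krd$ further measurements. For a suitable $k=O(\ell\log(2\ell))$, every unit vector $q\in\mathrm{range}(Q)$ has a projection onto $\mathcal V$ of length at least $1-u/10$. Hence

$$4\|V^Tq\|\ge\|Wq\|-\|G\|\ge(2+0.6u)\sqrt d-g=\tfrac12u\sqrt d.$$

Thus the overlap is at least $d/(64\ell^4)$ with probability at least $0.65$.

**Step 3: applying Lemma 5.** Suppose that $m+2krd\le c_1rd\ell\log d$ for a small absolute constant $c_1$. Take $\alpha=\min\{\alpha_0,1/100\}/\ell$. Then $\gamma((1+C_1\alpha)\lambda^2)=O(1/\ell)$, and $\rho\le d^{1/4}$ if $C$ is large.

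Lemma 5 now bounds the overlap by $d^{1/2}$ with probability at least $0.97$. This contradicts Step 2, so $m+2krd>c_1rd\ell\log d$.

For large $C$ we have $2k\le\frac12c_1\ell\log d$. Since $\ell\ge1/(20\sqrt\epsilon)$, the theorem follows. ∎

## References

[1] M. L. Malloy and R. D. Nowak, "Near-optimal adaptive compressed sensing," *IEEE Trans. Inf. Theory*, 2014. arXiv:1306.6239.

[2] E. Arias-Castro, E. J. Candès and M. A. Davenport, "On the fundamental limits of adaptive sensing," *IEEE Trans. Inf. Theory*, 2013. arXiv:1111.4646.

[3] R. M. Castro and E. Tánczos, "Adaptive compressed sensing for support recovery of structured sparse sets," arXiv:1410.4593.

[4] E. J. Candès and Y. Plan, "Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements," *IEEE Trans. Inf. Theory*, 2011.

[5] P. Indyk, E. Price and D. P. Woodruff, "On the power of adaptivity in sparse recovery," *FOCS*, 2011. arXiv:1110.3850.

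[6] E. Price and D. P. Woodruff, "Lower bounds for adaptive sparse recovery," *SODA*, 2013. arXiv:1205.3518.

[7] P. Kacham and D. P. Woodruff, "Lower bounds on adaptive sensing for matrix recovery," *NeurIPS*, 2023.

[8] M. Hardt and E. Price, "The noisy power method: A meta algorithm with applications," *NIPS*, 2014.

[9] B. Huang et al., "Optimal gradient-based algorithms for non-concave bandit optimization," *NeurIPS*, 2021.

[10] T. Lattimore and B. Hao, "Bandit phase retrieval," *NeurIPS*, 2021.

[11] N. Rajaraman, Y. Han, J. Jiao and K. Ramchandran, "Statistical complexity and optimal algorithms for nonlinear ridge bandits," *Ann. Statist.*, 2024.

[12] M. Simchowitz, A. El Alaoui and B. Recht, "Tight query complexity lower bounds for PCA via finite sample deformed Wigner law," *STOC*, 2018.

[13] A. Bakshi and S. Narayanan, "Krylov methods are (nearly) optimal for low-rank approximation," *FOCS*, 2023.

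[14] C. Musco and C. Musco, "Randomized block Krylov methods for stronger and faster approximate singular value decomposition," *NIPS*, 2015.

[15] N. Halko, P.-G. Martinsson and J. A. Tropp, "Finding structure with randomness," *SIAM Review*, 2011.

[16] G. Golub and W. Kahan, "Calculating the singular values and pseudo-inverse of a matrix," *SIAM J. Numer. Anal.*, 1965.

[17] Y. Abbasi-Yadkori, D. Pál and C. Szepesvári, "Improved algorithms for linear stochastic bandits," *NIPS*, 2011.

[18] A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, 1989.

[19] G. Kramer, "Feedback gains for Gaussian massive multiple-access channels," arXiv:2105.03901.

[20] K. R. Davidson and S. J. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.
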